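\documentclass[orivec]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\limp}{\rightarrow}
\newcommand{\mimp}{\mathrel{-\!\!*}}
\newcommand{\simp}{\triangleright}
\newcommand{\lsbbi}{\mathit{LS}_{\mathit{BBI}}}
\newcommand{\lsh}{\mathit{LS}_{\mathit{H}}}
\newcommand{\Heap}{\mathcal{H}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\full}{\mathsf{full}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\eqs}[2]{[\![#1=#2]\!]}
\newcommand{\rst}{{\upharpoonright}}

\begin{document}

\title{A Labelled Sequent Calculus for Heaps:\\
Completeness without the Unit and Independence with It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The proof systems known for Boolean BI (BBI) are complete for classes of
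abstract frames, whereas separation logic is concerned with one concrete
frame, that of heaps. We give a cut-free labelled sequent calculus with
finitely many rules that is sound and complete for the frame of all heaps,
finite or infinite, under arbitrary valuations. Completeness holds for every
formula in which the multiplicative unit occurs only positively. This includes
the whole of intuitionistic propositional separation logic. The proof maps the
heaps onto an elementary extension of any countable abstract counter-model. We
then show that the restriction on the unit cannot be relaxed. With a single
negative occurrence, validity is $\Pi^2_1$-complete, and there is a
propositional formula that is valid exactly when the continuum hypothesis
fails. Finally, we extend the positive result to finite sets of values, and
show that memory models with permissions are recursively axiomatisable on the
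same formulae when there are enough locations.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Separation logic~\cite{IO01,Reynolds02} describes memory with the connectives
of Boolean BI (BBI), the classical version of the logic of bunched
implications~\cite{OP99}. Besides the Boolean connectives there are a
conjunction $*$ that splits a heap, an implication $\mimp$ that adds a heap,
and a unit $\top^*$ that holds of the empty heap. The general laws of this
language are the propositional formulae that hold of all heaps, whatever
predicates are put for their variables. A basic question is whether a proof
system can derive all of these laws.

The existing systems are complete for abstract semantics. The Hilbert system
for BBI~\cite{GL06} and the labelled calculus $\lsbbi$ of H\'ou, Tiu and
Gor\'e~\cite{HTG13} capture non-deterministic monoids. H\'ou et al.\ designed
their calculus so that it could be brought closer to real memory by adding
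structural rules. This programme has been carried out for partial
determinism, cancellativity, disjointness, cross-split and the other
properties listed by Dockins et al.~\cite{DHA09}, using labelled
sequents~\cite{HCGT18}, hybrid logic~\cite{BV14} and tableaux~\cite{DP18}. Each
of these completeness theorems is about a class of frames, and the
counter-models that it produces need not be heaps.

For heaps themselves, the propositional logic is undecidable in the usual
models with finite heaps~\cite{BK14,LG10}. Demri et al.~\cite{DLM21} axiomatise
the quantifier-free assertions built from points-to atoms, but their language
has no variables for predicates. We know of no calculus that is complete for a
standard heap model under arbitrary valuations.

We study the model in which a heap is \emph{any} partial function from
locations to values. Finiteness is a well-known source of incompleteness, and
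several authors have dropped it~\cite{BHG23,MBCM26}. Dropping it creates a new
obstacle, however. The connective $*$ now ranges over all subsets of an
infinite set, so the semantics looks like that of higher-order logic. We show
that the unit alone decides whether this obstacle is real.
\begin{itemize}
\item A cut-free extension of $\lsbbi$ by six structural rules derives every
  valid formula in which $\top^*$ has no negative occurrence
  (Theorem~\ref{thm:main}). Boolean negation, $*$ and $\mimp$ may be nested
  freely. In particular, the calculus is complete for intuitionistic
  separation logic.
\item With one negative occurrence of $\top^*$, validity is
  $\Pi^2_1$-complete, and one such formula is valid iff the continuum
  hypothesis fails (Theorem~\ref{thm:unit}). No calculus is then complete, even
  if infinitary or cyclic proofs are allowed.
\end{itemize}
The reason for the first result is that a valuation may treat an ideal of
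heaps as negligible, and only $\top^*$ can detect this. Our main construction
shows that, up to elementary equivalence, every abstract counter-model is a
quotient of the heaps over countably many locations.

Our methods have several precedents. The passage from frame conditions to
labelled rules follows~\cite{Negri05,HTG13,HCGT18}. Maps between BBI frames
that preserve truth are used in~\cite{BV14,LG14}. Skvortsov~\cite{Skv79} showed
that the intermediate logic of the non-empty subsets of an infinite set is
recursively axiomatisable, and this is the closest analogue of
Theorem~\ref{thm:main} that we know. Ershov showed that every Boolean algebra
is elementarily equivalent to a quotient of $\Pow(\omega)$
(see~\cite[Section~6.3]{CK90}). We need a version that preserves arbitrary
additional predicates and handles values. We prove it by a recursion in the
style of Kunen's constructions from independent sets~\cite{Kunen72}, combined
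with the finite step of Sikorski's extension theorem. On the negative side,
first-order separation logic with $\mimp$ is known to express weak second-order
logic~\cite{BDL12}. Our encoding uses neither quantifiers nor $\mimp$, and it
reaches third-order arithmetic.

Section~\ref{sec:calc} gives the semantics and the calculus, and states the
completeness theorem. Section~\ref{sec:foot} analyses the abstract frames of
the calculus, and Section~\ref{sec:map} maps the heaps onto them.
Section~\ref{sec:unit} treats the unit, Section~\ref{sec:other} treats other
memory models, and Section~\ref{sec:conc} lists what remains open. The more
routine proofs are in the appendix. We work in ZFC.

\section{The Labelled Sequent Calculus for Heaps}
\label{sec:calc}

We first fix the concrete and the abstract semantics, and then read off the
rules from the latter.

\subsection{Syntax and Semantics}

Formulae are built from countably many variables $p$ by the grammar
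\[
A ::= p \mid \bot \mid A\limp A \mid \top^* \mid A*A \mid A\mimp A .
\]
The connectives $\top,\neg,\land,\lor$ have their classical definitions. An
occurrence of $\top^*$ is \emph{positive} if it lies in the left argument of an
even number of implications ($\limp$ or $\mimp$), and \emph{negative}
otherwise. A formula is \emph{unit-positive} if $\top^*$ has no negative
occurrence in it, and \emph{unit-free} if $\top^*$ does not occur at all.

A \emph{frame} is a set $M$ of worlds with a world $\epsilon$ and a ternary
relation $(x,y\simp z)$ that satisfies the conditions $U$, $Eq$, $E$ and $A$ of
Figure~\ref{fig:cond}. These are the non-deterministic monoids of~\cite{GL06}.
A valuation assigns an arbitrary set of worlds to each variable. The Boolean
connectives are interpreted classically, and
\[
\begin{array}{lcl}
w\Vdash\top^* & \text{iff} & w=\epsilon,\\
w\Vdash A*B & \text{iff} & x\Vdash A \text{ and } y\Vdash B
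   \text{ for some } x,y \text{ with } (x,y\simp w),\\
w\Vdash A\mimp B & \text{iff} & z\Vdash B \text{ for all } x,z
   \text{ with } (x,w\simp z) \text{ and } x\Vdash A .
\end{array}
\]
A formula is \emph{valid} in a frame if it holds at every world under every
valuation. When variables are read as unary predicates, these clauses
translate each formula into first-order logic. So truth at a world is preserved
by elementary extensions.

\begin{definition}[Heap model]
Let $\Loc$ and $\Val\neq\emptyset$ be sets. The worlds of $\Heap(\Loc,\Val)$
are all partial functions from $\Loc$ to $\Val$, called \emph{heaps}. The world
$\epsilon$ is the empty heap, and $(x,y\simp z)$ holds iff $x$ and $y$ have
disjoint domains and $z=x\cup y$. A heap is \emph{full} if its domain is
$\Loc$. We write $\Heap$ when $\Loc$ and $\Val$ are both countably infinite.
\end{definition}

\emph{Intuitionistic separation logic} admits only valuations that are closed
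under heap extension, and interprets implication in Kripke's way. It embeds in
BBI by replacing $p$ with $p*\top$, the unit with $\top$, and $A\limp B$ with
$\top\mimp(A\limp B)$~\cite{IO01}. The resulting formulae are unit-free.

\begin{definition}[Heap frame]
A \emph{heap frame} is a frame with a unary predicate $\full$ that satisfies
all the conditions of Figure~\ref{fig:cond}.
\end{definition}

\begin{figure}[t]
\[
\begin{array}{lrcl}
U & & \Rightarrow & (x,\epsilon\simp x)\\
Eq & (\epsilon,x\simp y) & \Rightarrow & x=y\\
E & (x,y\simp z) & \Rightarrow & (y,x\simp z)\\
A & (x,y\simp z);(u,v\simp x) & \Rightarrow &
   \exists w.\ (u,w\simp z);(y,v\simp w)\\[6pt]
P & (x,y\simp z);(x,y\simp z') & \Rightarrow & z=z'\\
D & (x,x\simp y) & \Rightarrow & x=\epsilon\\
CS & (x,y\simp z);(u,v\simp z) & \Rightarrow &
   \exists p,q,r,s.\ (p,q\simp x);(r,s\simp y);(p,r\simp u);(q,s\simp v)\\[6pt]
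\mathit{Full} & & \Rightarrow & \exists t.\ \full(t)\\
\mathit{Upd} & \full(t) & \Rightarrow &
   \exists u,v,s.\ (u,v\simp t);(x,v\simp s);\full(s)\\
\mathit{Swap} & (x,y\simp r);(x',y\simp s);(x,y'\simp t); & &\\
 & \full(r);\full(s);\full(t) & \Rightarrow &
   \exists u.\ (x',y'\simp u);\full(u)
\end{array}
\]
\caption{The conditions on heap frames. Free variables are universally
quantified, and ``;'' means ``and''.}
\label{fig:cond}
\end{figure}

The conditions $P$, $D$ and $CS$ are partial determinism, disjointness and
cross-split~\cite{DHA09}. The condition $\mathit{Upd}$ says that any heap $x$
can overwrite a portion of a full heap. The condition $\mathit{Swap}$ says that
two heaps with a common complement have the same complements.

\subsection{The Labelled Sequent Calculus}

Labels are variables or the constant $\epsilon$. In a sequent
$\Gamma\vdash\Delta$, the succedent is a finite set of labelled formulae
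$w:A$. The antecedent is a finite set of labelled formulae and of atoms
$(x,y\simp z)$ and $\full(x)$. The calculus $\lsh$ is shown in
Figure~\ref{fig:calc}. It has one structural rule for each condition in
Figure~\ref{fig:cond}, and no cut rule. The logical rules and the first four
structural rules are those of $\lsbbi$~\cite{HTG13}, except that contraction is
built in by the use of sets. A formula $A$ is \emph{derivable} if
$\vdash w:A$ is derivable for a variable $w$.

\begin{figure}[t]
\textbf{Identity and logical rules:}
\begin{gather*}
\dfrac{}{\Gamma;w:p\vdash w:p;\Delta}\,id
\qquad
\dfrac{}{\Gamma;w:\bot\vdash\Delta}\,\bot L
\qquad
\dfrac{\Gamma[\epsilon/w]\vdash\Delta[\epsilon/w]}
      {\Gamma;w:\top^*\vdash\Delta}\,\top^*L
\qquad
\dfrac{}{\Gamma\vdash\epsilon:\top^*;\Delta}\,\top^*R
\\[6pt]
\dfrac{\Gamma\vdash w:A;\Delta\qquad\Gamma;w:B\vdash\Delta}
      {\Gamma;w:A\limp B\vdash\Delta}\,{\limp}L
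\qquad
\dfrac{\Gamma;w:A\vdash w:B;\Delta}{\Gamma\vdash w:A\limp B;\Delta}\,{\limp}R
\\[6pt]
\dfrac{(x,y\simp z);\Gamma;x:A;y:B\vdash\Delta}{\Gamma;z:A*B\vdash\Delta}\,{*}L
\qquad
\dfrac{(x,y\simp z);\Gamma;x:A\vdash z:B;\Delta}
      {\Gamma\vdash y:A\mimp B;\Delta}\,{\mimp}R
\\[6pt]
\dfrac{(x,y\simp z);\Gamma\vdash x:A;z:A*B;\Delta\qquad
       (x,y\simp z);\Gamma\vdash y:B;z:A*B;\Delta}
      {(x,y\simp z);\Gamma\vdash z:A*B;\Delta}\,{*}R
\\[6pt]
\dfrac{(x,y\simp z);\Gamma;y:A\mimp B\vdash x:A;\Delta\qquad
       (x,y\simp z);\Gamma;y:A\mimp B;z:B\vdash\Delta}
      {(x,y\simp z);\Gamma;y:A\mimp B\vdash\Delta}\,{\mimp}L
\end{gather*}
\textbf{Structural rules:}
\[
\dfrac{\vec\beta;\vec\alpha;\Gamma\vdash\Delta}{\vec\alpha;\Gamma\vdash\Delta}
\ \text{ for } \vec\alpha\Rightarrow\exists\vec y.\,\vec\beta
\qquad\qquad
\dfrac{(\vec\alpha;\Gamma)\theta\vdash\Delta\theta}{\vec\alpha;\Gamma\vdash\Delta}
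\ \text{ for } \vec\alpha\Rightarrow x=y
\]
\textbf{Side conditions:} in $\top^*L$ we have $w\neq\epsilon$. The labels
$x,y$ in ${*}L$, the labels $x,z$ in ${\mimp}R$ and the labels $\vec y$ are
distinct fresh variables. The substitution $\theta$ replaces one of $x,y$ by
the other, and never replaces $\epsilon$.
\caption{The calculus $\lsh$.}
\label{fig:calc}
\end{figure}

As an example, consider
$\neg(\top\mimp\neg((\top\mimp p)\lor(\top\mimp\neg p)))$. It says that every
heap has an extension beyond which the truth value of $p$ does not change. It
is valid in $\Heap$, since a full heap has no proper extension. It does not
follow from $P$, $D$ and $CS$, since it fails on the finite heaps when $p$
holds of those of even size.

\subsection{Soundness}

A sequent is \emph{falsifiable} in a heap frame if some valuation and some
assignment of worlds to labels, fixing $\epsilon$, make its whole antecedent
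true and its whole succedent false.

\begin{theorem}[Soundness]
\label{thm:sound}
A derivable sequent is not falsifiable in any heap frame. Every
$\Heap(\Loc,\Val)$ is a heap frame, so derivable formulae are valid in it.
\end{theorem}
\begin{proof}
Each rule passes falsifiability from its conclusion to one of its premises.
See Appendix~\ref{app:sound}.\qed
\end{proof}

\subsection{Completeness}

Completeness for the abstract semantics is obtained in the usual way.

\begin{lemma}
\label{lem:abstract}
A sequent that is not derivable is falsifiable in a countable heap frame.
\end{lemma}
\begin{proof}
The frame is the limit of an infinite branch of a fair proof search. See
Appendix~\ref{app:sat}.\qed
\end{proof}

Since cut is sound, it follows that cut is admissible. Our main theorem
replaces the class of heap frames by a single concrete model.

\begin{theorem}[Completeness for heaps]
\label{thm:main}
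Let $\Loc$ and $\Val$ be infinite. A unit-positive formula is valid in
$\Heap(\Loc,\Val)$ iff it is derivable in $\lsh$.
\end{theorem}

The proof occupies the next two sections.

\begin{corollary}
The valid unit-positive formulae form a recursively enumerable set, which is
the same for all infinite $\Loc$ and $\Val$. So do the valid formulae of
intuitionistic separation logic, and $\lsh$ is complete for them through the
translation above.
\end{corollary}

\section{Footprints and covers}
\label{sec:foot}

In a heap frame we write $x\cdot y$ for the unique $z$ with $(x,y\simp z)$, if
there is one. We call $x$ a \emph{part} of $z$ if $x\cdot y=z$ for some $y$. An
abstract world has no domain, but the next lemma supplies a substitute.

\begin{lemma}[Footprints]
\label{lem:foot}
Let $\tau$ be a full world of a heap frame $M$. The parts of $\tau$, ordered by
the part relation, form a Boolean algebra $B(M)$. There is a map
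$d:M\to B(M)$, the \emph{footprint}, with the following properties.
\begin{enumerate}
\item $x\cdot y$ is defined iff $d(x)\wedge d(y)=0$, and then
  $d(x\cdot y)=d(x)\vee d(y)$. A world $x$ is full iff $d(x)=1$.
\item Every world is a part of a full world. For each $b\in B(M)$, a full
  world $s$ has exactly one part $s|b$ with footprint $b$.
\item If $b\wedge c=0$ then $(s|b)\cdot(s|c)=s|(b\vee c)$.
\end{enumerate}
The Boolean operations, $d$ and $|$ are defined from $\tau$ by first-order
formulae that do not depend on $M$.
\end{lemma}
\begin{proof}
The footprint of $x$ is the unique part of $\tau$ that has a complement in
common with $x$. See Appendix~\ref{app:foot}.\qed
\end{proof}

Two full worlds $s,t$ \emph{agree on} $b$ if $s|b=t|b$. By items 2 and 3,
agreement on $b$ implies agreement on every $c\leq b$, and agreement on $b$ and
on $c$ implies agreement on $b\vee c$. Full worlds can also be \emph{glued}.
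If $b_1,\dots,b_n$ are pairwise disjoint with join $1$, and $s_1,\dots,s_n$ are
full, then $(s_1|b_1)\cdots(s_n|b_n)$ is a full world that agrees with each
$s_i$ on $b_i$.

We transfer counter-models along maps of the following kind. They differ from
bounded morphisms only in that many worlds may be sent to $\epsilon$.

\begin{definition}[Cover]
A \emph{cover} is a surjection $\varphi:M\to M'$ between frames such that
$\varphi(\epsilon)=\epsilon$ and:
\begin{enumerate}
\item[(C1)] if $(x,y\simp z)$ then $(\varphi x,\varphi y\simp\varphi z)$;
\item[(C2)] if $(u,v\simp\varphi z)$ then $(x,y\simp z)$ for some $x,y$ with
  $\varphi x=u$ and $\varphi y=v$;
\item[(C3)] if $(\varphi x,u\simp w)$ then $(x,y\simp z)$ for some $y,z$ with
  $\varphi y=u$ and $\varphi z=w$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:pull}
Let $\varphi:M\to M'$ be a cover, and give $M$ the inverse image of a valuation
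on $M'$. If $\top^*$ occurs only positively in $A$, then $x\Vdash A$ implies
$\varphi x\Vdash A$. If it occurs only negatively, the converse holds. Hence
every unit-positive formula valid in $M$ is valid in $M'$.
\end{lemma}
\begin{proof}
We prove the two implications together by induction on $A$. The case of
$\top^*$ uses $\varphi(\epsilon)=\epsilon$, and the Boolean cases are clear.
For $A*B$, the first implication uses (C1) and the second uses (C2).

Let $x\Vdash A\mimp B$, with $\top^*$ only negative in $A$ and only positive in
$B$. Suppose $(\varphi x,u\simp w)$ and $u\Vdash A$, and take $y,z$ from (C3).
Then $y\Vdash A$, so $z\Vdash B$, so $w\Vdash B$.

With the opposite polarities, let $\varphi x\Vdash A\mimp B$, and suppose
$(x,y\simp z)$ and $y\Vdash A$. Then $\varphi y\Vdash A$, so
$\varphi z\Vdash B$ by (C1), so $z\Vdash B$.

The last claim follows because $\varphi$ is onto.\qed
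\end{proof}

A cover by heaps can be specified on domains and on full heaps separately. For
full heaps $f,g$, let $\eqs{f}{g}$ be the set of locations where they are
equal.

\begin{lemma}
\label{lem:cover}
Let $M$ be a heap frame. Let $h:\Pow(\Loc)\to B(M)$ be a surjective Boolean
homomorphism, and let $k$ map the full heaps onto the full worlds of $M$.
Suppose that $k(f)$ and $k(g)$ agree on $h\eqs{f}{g}$ for all $f,g$. Then
$\varphi(f\rst X)=k(f)|h(X)$ defines a cover of $M$ by $\Heap(\Loc,\Val)$.
\end{lemma}
\begin{proof}
Every heap is a restriction $f\rst X$ of a full heap. If $f\rst X=g\rst X$ then
$h(X)\leq h\eqs{f}{g}$, so $\varphi$ is well defined. It is onto by
Lemma~\ref{lem:foot}(2), and $\varphi(\epsilon)=\epsilon$. For (C1), choose one
full heap that extends $z$ and apply Lemma~\ref{lem:foot}(3).

For (C2), let $z=f\rst Z$ and $\varphi z=u\cdot v$. Then $u$ and $v$ are parts
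of $k(f)$ whose footprints are disjoint and have join $h(Z)$. Choose $Y$ with
$h(Y)=d(u)$. The heaps $f\rst(Z\cap Y)$ and $f\rst(Z\setminus Y)$ are sent to
$u$ and $v$.

For (C3), let $x$ have domain $X$ and let $\varphi x\cdot u=w$. Write
$u=k(g)|h(Y)$. Then $h(X)\wedge h(Y)=0$, so $y=g\rst(Y\setminus X)$ is sent to
$u$. The heap $x\cup y$ is sent to $w$, by (C1) and $P$.\qed
\end{proof}

\section{Mapping heaps onto counter-models}
\label{sec:map}

We cannot expect to apply Lemma~\ref{lem:cover} to the counter-model of
Lemma~\ref{lem:abstract} itself, because $\Pow(\omega)$ has no countably
infinite quotient. We therefore enlarge the counter-model while we build $h$
and $k$.

\begin{theorem}[Covering]
\label{thm:cover}
Every countable heap frame with a valuation has an elementary extension that is
covered by $\Heap$.
\end{theorem}

Fix such a structure $M_0$ and a full world $\tau$ of it. In all extensions,
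footprints are taken with respect to $\tau$. Let $\cont=2^{\aleph_0}$. We may
assume that $\Loc=\Val=\{0,1\}^*$, the set of finite binary strings.

\subsection{A supply of generic sets and heaps}

Fix a non-principal ultrafilter $\mathcal U$ on $\omega$. For bounded real
functions $a,b$ on $\Loc$, put
\[
\langle a,b\rangle=\lim_{n\to\mathcal U}\ 2^{-n}\sum_{|t|=n}a(t)b(t).
\]
This is a positive semi-definite symmetric bilinear form, and
$\mu(Y)=\langle 1_Y,1_Y\rangle$ is a finitely additive probability measure on
$\Pow(\Loc)$ that vanishes on finite sets. For each infinite binary sequence
$\alpha$, define a set $X_\alpha$ and a full heap $u_\alpha$ by
\[
X_\alpha=\Big\{t : \sum_{i<|t|}\alpha_it_i\text{ is odd}\Big\},
\qquad
u_\alpha(t)=\alpha_0\cdots\alpha_{|t|-1}.
\]

\begin{lemma}
\label{lem:generic}
Let $Y\subseteq\Loc$ and let $g$ be a full heap. For all but countably many
$\alpha$,
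\[
\mu(Y\cap X_\alpha)=\mu(Y\setminus X_\alpha)
\qquad\text{and}\qquad
\mu\eqs{g}{u_\alpha}=0.
\]
\end{lemma}
\begin{proof}
Let $\chi_\alpha$ be $-1$ on $X_\alpha$ and $1$ elsewhere. If
$\alpha\neq\beta$, then $\chi_\alpha\chi_\beta$ has mean $0$ on the strings of
length $n$ as soon as $\alpha$ and $\beta$ differ before position $n$. So the
$\chi_\alpha$ are orthonormal. By Bessel's inequality, only countably many of
the numbers
$\langle 1_Y,\chi_\alpha\rangle=\mu(Y\setminus X_\alpha)-\mu(Y\cap X_\alpha)$
are non-zero.

For $\alpha\neq\beta$ the set $\eqs{u_\alpha}{u_\beta}$ is finite. Hence the
sets $\eqs{g}{u_\alpha}$ have pairwise null intersections, and only countably
many of them have positive measure.\qed
\end{proof}

Let $C$ be the Boolean algebra of subsets of $\Loc$ modulo null sets. From now
on we identify a set with its class in $C$.

\subsection{Extending an approximation}

\begin{definition}
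An \emph{approximation} $(M,\mathcal A,F,h,k)$ consists of:
\begin{itemize}
\item an elementary extension $M$ of $M_0$;
\item a subalgebra $\mathcal A$ of $C$, and a set $F$ of full heaps with
  $\eqs{f}{g}\in\mathcal A$ for all $f,g\in F$;
\item a Boolean homomorphism $h:\mathcal A\to B(M)$;
\item a map $k$ from $F$ to the full worlds of $M$, such that $k(f)$ and $k(g)$
  agree on $h\eqs{f}{g}$ for all $f,g\in F$.
\end{itemize}
Its \emph{size} is $|M|+|\mathcal A|+|F|+\aleph_0$. Another approximation
\emph{extends} it if the first component is an elementary extension of $M$ and
the other components contain $\mathcal A$, $F$, $h$ and $k$.
\end{definition}

The union of a chain of approximations is an approximation that extends all of
them. The next two lemmas enlarge the domains and the ranges of $h$ and $k$.

\begin{lemma}
\label{lem:forth}
Let $c\in C$ and let $f$ be a full heap. Every approximation has an extension
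of the same size whose domains contain $c$ and $f$.
\end{lemma}
\begin{proof}
Let $F'=F\cup\{f\}$, and let $\mathcal A'$ be generated by $\mathcal A$, $c$
and the elements $\eqs{f}{g}$ for $g\in F$. Introduce a constant for the value
of each member of $\mathcal A'$ and $F'$. By Lemma~\ref{lem:foot}, first-order
sentences can say that these values extend $h$ and $k$ and satisfy the
conditions on an approximation. Add the elementary diagram of $M$. By
compactness and the L\"owenheim--Skolem theorem, it suffices to satisfy any
finite number of these sentences in $M$.

Finitely many sentences mention only a finite set $F_1\subseteq F'$ and a
finite subalgebra $\mathcal A_1\subseteq\mathcal A'$. We may assume that
$f\in F_1$ and that $\eqs{g}{g'}\in\mathcal A_1$ for all $g,g'\in F_1$. Put
$\mathcal A_0=\mathcal A\cap\mathcal A_1$. For each atom $a$ of $\mathcal A_0$
choose an atom $a^+\leq a$ of $\mathcal A_1$, and define
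\[
h_1(e)=\bigvee\{h(a) : a\text{ is an atom of }\mathcal A_0\text{ and }a^+\leq e\}
\qquad(e\in\mathcal A_1).
\]
The elements $h(a)$ are pairwise disjoint and have join $1$. So $h_1$ is a
homomorphism, and it equals $h$ on $\mathcal A_0$. In particular, the members
of $F_1\cap F$ can keep their values under $k$.

It remains to find a value for $f$ when $f\notin F$. For each atom $a$ of
$\mathcal A_0$, choose $g_a\in F_1\cap F$ with $a^+\leq\eqs{f}{g_a}$ if there
is one, and put $s_a=k(g_a)$. If there is none, put $s_a=\tau$. By gluing, some
full world $s$ agrees with each $s_a$ on $h(a)$.

Let $g\in F_1\cap F$, and suppose $a^+\leq\eqs{f}{g}$. Then $g_a$ exists and
$a^+\leq\eqs{g}{g_a}$. The latter element lies in $\mathcal A_0$, so
$a\leq\eqs{g}{g_a}$. Hence $k(g)$ agrees on $h(a)$ with $k(g_a)$, and so with
$s$. Taking the join over all such $a$, we find that $k(g)$ and $s$ agree on
$h_1\eqs{f}{g}$. Thus $s$ is a suitable value for $f$.\qed
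\end{proof}

\begin{lemma}
\label{lem:back}
Take an approximation of size less than $\cont$, an element $b\in B(M)$ and a
full world $s\in M$. There is an extension of the same size, with the same $M$,
whose ranges contain $b$ and $s$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:generic} excludes countably many $\alpha$ for each member of
$\mathcal A$ and of $F$, so fewer than $\cont$ in all. Choose an $\alpha$ that
is not excluded.

Every non-zero member of $\mathcal A$ meets both $X_\alpha$ and its complement.
So each member of the algebra generated by $\mathcal A$ and $X_\alpha$ has the
form $(a_1\wedge X_\alpha)\vee(a_2\wedge\neg X_\alpha)$ for unique
$a_1,a_2\in\mathcal A$. Send it to $(h(a_1)\wedge b)\vee(h(a_2)\wedge\neg b)$.
This is a homomorphism that extends $h$ and sends $X_\alpha$ to $b$.

For every $g\in F$ we have $\eqs{g}{u_\alpha}=0$ in $C$. Hence
$u_\alpha\notin F$, and we may put $k(u_\alpha)=s$.\qed
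\end{proof}

\begin{proof}[of Theorem~\ref{thm:cover}]
List the members of $C$ as $(c_\xi)_{\xi<\cont}$ and the full heaps as
$(f_\xi)_{\xi<\cont}$. We build a chain of approximations, indexed by
$\xi<\cont$, in which stage $\xi$ has size at most $|\xi|+\aleph_0<\cont$.
Stage $0$ is $M_0$ with $\mathcal A=\{0,1\}$ and $F=\emptyset$. At limit stages
we take unions.

Let $M_\xi$ be the structure at stage $\xi$. To reach stage $\xi+1$, first
apply Lemma~\ref{lem:back} repeatedly, taking unions at limits, until the
ranges contain all of $B(M_\xi)$ and all full worlds of $M_\xi$. At most
$|\xi|+\aleph_0$ applications are needed, so the size bound is kept. Then apply
Lemma~\ref{lem:forth} to $c_\xi$ and $f_\xi$.

In the union of the chain, $h$ is defined on $C$ and $k$ is defined on all full
heaps. Both are onto, because every world of the union lies in some $M_\xi$.
Compose $h$ with the quotient map $\Pow(\Loc)\to C$ and apply
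Lemma~\ref{lem:cover}.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
One direction is Theorem~\ref{thm:sound}. Let $A$ be unit-positive and not
derivable. By Lemma~\ref{lem:abstract}, $A$ fails in a countable heap frame,
and hence in the elementary extension given by Theorem~\ref{thm:cover}. By
Lemma~\ref{lem:pull}, $A$ is not valid in $\Heap$.

For arbitrary infinite $\Loc$ and $\Val$, restrict each heap to a fixed
countably infinite set of locations, and compose it with a surjection from
$\Val$ onto a countably infinite set. This is a cover of $\Heap$ by
$\Heap(\Loc,\Val)$, so Lemma~\ref{lem:pull} applies again.\qed
\end{proof}

\section{The multiplicative unit}
\label{sec:unit}

The covers just built send all heaps with a null domain to $\epsilon$. One
negative occurrence of $\top^*$ can forbid this, and it then exposes the full
power set. Recall that a set of numbers is $\Pi^2_1$ if it is defined by a
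formula of second-order arithmetic preceded by universal quantifiers over sets
of sets of numbers.

\begin{theorem}
\label{thm:unit}
Validity in $\Heap$ is $\Pi^2_1$-complete. Hardness holds for formulae without
$\mimp$ and with exactly one occurrence of $\top^*$. Moreover, there is such a
formula that is valid in $\Heap$ iff the continuum hypothesis fails.
\end{theorem}

A \emph{power set structure} has the form $(\Pow(N),\subseteq,R_1,\dots,R_l)$,
where $N$ is at most countable and the $R_i$ are arbitrary relations on
$\Pow(N)$. The theorem follows from a translation of their first-order
language.

\begin{lemma}
\label{lem:trans}
From a first-order sentence $\psi$ in this language one can compute a formula
that is satisfiable in $\Heap$ iff $\psi$ holds in some power set structure.
The formula does not contain $\mimp$, and it contains $\top^*$ once,
positively.
\end{lemma}
\begin{proof}
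Let $m$ bound the arities of the $R_i$. Rename the variables of $\psi$ as
$S_{m+1},\dots,S_n$, so that each is bound only once. We use propositional
variables $e$, $q$, $c_1,\dots,c_n$, and one variable $r$ for each relation
symbol $R$. For $J\subseteq\{1,\dots,n\}$ with complement $\bar J$, abbreviate
\begin{align*}
\Box A&=\neg(\neg A*\top), &
\one&=\neg e\land\neg(\neg e*\neg e), &
\inn_J&=\Box\Big(\one\limp\bigvee_{j\in J}c_j\Big),\\
[A]_J&=(\inn_J\land A)*\inn_{\bar J}, &
\exists_iA&=\inn_{\{i\}}*A, &
\forall_iA&=\neg\exists_i\neg A.
\end{align*}
We drop the braces in subscripts. For $i\neq j$, put
\[
\sub_{ij}=\forall_i\big([\one]_i\limp\exists_j([\one]_j\land[q]_{ij})\big).
\]
Let $\Phi$ be the conjunction of the following formulae, for all pairwise
distinct indices $i,j,j'$.
\begin{enumerate}
\item[(a)] $(e*\top)\land\Box(e\limp\top^*)$
\item[(b)] $\Box(\one\limp\text{exactly one of }c_1,\dots,c_n)$
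\item[(c)] $\sub_{ij}$
\item[(d)] $\forall_i\forall_j\big(([\one]_i\land
  \forall_j([\one]_j\limp[q]_{ij}))\limp[e\lor\one]_j\big)$
\item[(e)] $\forall_i\forall_j\forall_{j'}\big(([\one]_i\land[\one]_j\land
  [\one]_{j'}\land[q]_{ij}\land[q]_{jj'})\limp[q]_{ij'}\big)$
\end{enumerate}

Suppose $z\Vdash\Phi$. Only subheaps of $z$ matter, and we regard them as sets
of cells. The formula $\Box A$ says that all subheaps satisfy $A$. By (a), $e$
holds of the empty subheap and of no other, so $\one$ holds exactly of the
single cells. By (b), the variables $c_i$ partition the cells into sets
$Z_1,\dots,Z_n$. A subheap is therefore a tuple $(S_1,\dots,S_n)$ with
$S_i\subseteq Z_i$. At this tuple, $[A]_J$ says that $\bigcup_{j\in J}S_j$
satisfies $A$. The formula $\exists_iA$ says that $A$ holds after $S_i$ is
replaced by some subset of itself.

Call two cells of different sets $Z_i$ \emph{partners} if the heap that
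consists of these two cells satisfies $q$. By (c) and (d), each cell of $Z_i$
has exactly one partner in $Z_j$. By (e), the resulting bijections commute. We
use them to identify all the $Z_i$ with one set $N$, which is at most
countable. Then $\sub_{ij}$ holds at a tuple iff $S_i\subseteq S_j$. Interpret
a symbol $R$ of arity $a$ by the tuples $(S_1,\dots,S_a)$ whose union satisfies
$r$.

We now define a translation $\psi^\circ$. It commutes with the Boolean
connectives and turns $\exists S_i$ into $\exists_i$. It turns
$S_i\subseteq S_j$ into $\sub_{ij}$, or into $\top$ if $i=j$. An equality is
treated as two inclusions. The atom $R(S_{i_1},\dots,S_{i_a})$ becomes
\[
\exists_1\cdots\exists_a\Big([r]_{1,\dots,a}\land
\bigwedge_{j\leq a}(\sub_{j\,i_j}\land\sub_{i_j\,j})\Big).
\]
When $\psi^\circ$ is evaluated at $z$, the $i$th component is still all of
$Z_i$ at the point where the quantifier on $S_i$ is reached. The first $m$
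components are still $Z_1,\dots,Z_m$ whenever an atom of $\psi$ is reached. By
induction on $\psi$, therefore, $z\Vdash\psi^\circ$ iff $\psi$ holds in the
structure just described.

Conversely, every power set structure arises in this way. Take a heap made of
$n$ disjoint copies of $N$, and define the valuation as the above reading
dictates. So $\Phi\land\psi^\circ$ is the required formula.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:unit}]
Heaps can be coded by sets of numbers. A formula $A$ is valid iff every
assignment of sets of heaps to its subformulae that obeys the forcing clauses
assigns all heaps to $A$. This is a $\Pi^2_1$ condition.

In a power set structure, a first-order sentence $\psi_0$ can say that certain
relations on singletons satisfy the Peano axioms, with induction for all
members of $\Pow(N)$. Its models are copies of the standard model of
second-order arithmetic, and further unary relations are then arbitrary sets of
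sets of numbers. So every $\Sigma^2_1$ statement can be effectively put in the
form ``$\psi$ holds in some power set structure''. By Lemma~\ref{lem:trans},
the statement is false iff $\neg(\Phi\land\psi^\circ)$ is valid. This proves
hardness.

For the last claim, take relations $<$ and $G$. Let $\psi$ be the conjunction
of $\psi_0$ and the following statements: $<$ is a strict linear order on
$\Pow(N)$; for all $S,T$ there is at most one $S'$ with $G(S,T,S')$; and if
$S'<S$ then $G(S,T,S')$ for some singleton $T$. This sentence has a model iff
$\Pow(\omega)$ can be linearly ordered so that each element has countably many
predecessors. Such an order has at most $\aleph_1$ elements, and $\omega_1$ is
such an order. So $\psi$ has a model iff $2^{\aleph_0}=\aleph_1$.\qed
\end{proof}

A $\Pi^2_1$-complete set is not definable in second-order arithmetic. This
rules out any sound and complete calculus whose derivations are countable
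objects with a notion of correctness definable there. Systems with an
$\omega$-rule or with cyclic proofs are examples. The exact points-to predicate
of classical separation logic has the same effect as the unit, because
$\top^*$ is equivalent to
$(x\mapsto y\mimp x\mapsto y)\land\neg(x\mapsto y\mimp\bot)$.

The same translation shows that Theorem~\ref{thm:main} cannot be improved to a
decision procedure.

\begin{proposition}
\label{prop:undec}
Validity of unit-free formulae in $\Heap$ is $\Sigma^0_1$-complete.
\end{proposition}
\begin{proof}
Membership is Theorem~\ref{thm:main}. For hardness we replace (a) by formulae
that make $e$ an ideal, and reduce from first-order logic. See
Appendix~\ref{app:undec}.\qed
\end{proof}

\section{Other memory models}
\label{sec:other}

We first consider a finite set $\Val=\{1,\dots,m\}$. The case $m=1$ is the
frame of all sets of locations under disjoint union. Add unary predicates
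$\mathsf{val}_1,\dots,\mathsf{val}_m$, where $\mathsf{val}_i$ holds of the
constant full heap with value $i$. Add the following conditions:
\begin{itemize}
\item for each $i$, some full world satisfies $\mathsf{val}_i$;
\item if $s$ is full and $\mathsf{val}_i(t_i)$ for all $i$, then
  $s=x_1\cdots x_m$ for some parts $x_i$ of $t_i$.
\end{itemize}
They have the form $\vec\alpha\Rightarrow\exists\vec y.\,\vec\beta$, so they
give structural rules. Call the resulting calculus $\lsh^m$.

\begin{theorem}
Let $\Loc$ be infinite. A unit-positive formula is valid in
$\Heap(\Loc,\{1,\dots,m\})$ iff it is derivable in $\lsh^m$.
\end{theorem}
\begin{proof}
The new conditions hold of heaps, and the proofs of Theorem~\ref{thm:sound} and
Lemma~\ref{lem:abstract} apply to any conditions of this form. As before, we
may assume that $\Loc=\{0,1\}^*$. Take a countable counter-model, and full
worlds $t_i$ in it with $\mathsf{val}_i(t_i)$. Run the recursion of
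Section~\ref{sec:map} for $h$ alone, keeping $F$ empty. This gives an
elementary extension $M$ and a surjective homomorphism $h:\Pow(\Loc)\to B(M)$.

Let $k(f)$ be the full world that agrees with each $t_i$ on $h(f^{-1}(i))$.
Then $k(f)$ and $k(g)$ agree on each $h(f^{-1}(i)\cap g^{-1}(i))$, and hence on
$h\eqs{f}{g}$. To see that $k$ is onto, write a full world as
$s=x_1\cdots x_m$ with $x_i$ a part of $t_i$. Choose sets $Y_i$ with
$h(Y_i)=d(x_i)$. Let $f(\ell)$ be the least $i$ with $\ell\in Y_i$, or $1$ if
there is none. Then $h(f^{-1}(i))=d(x_i)$, so $k(f)=s$. Now apply
Lemmas~\ref{lem:cover} and~\ref{lem:pull}.\qed
\end{proof}

More generally, let $Q$ be any frame, regarded as the possible states of one
location. The corresponding memory model is the direct power $Q^{\Loc}$. For
heaps with fractional permissions, $Q$ consists of $\epsilon$ and the pairs
$(v,\pi)$ with $v\in\Val$ and rational $0<\pi\leq1$. Here
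$(v,\pi)\cdot(v,\pi')=(v,\pi+\pi')$ when $\pi+\pi'\leq1$, and no other product
of two pairs is defined.

If the set of locations may be large, two classical theorems replace the
recursion of Section~\ref{sec:map}. The Keisler--Shelah theorem~\cite{Shelah71}
says that elementarily equivalent structures have isomorphic ultrapowers. The
Feferman--Vaught theorem~\cite{FV59} implies that all powers $Q^L$ with $L$
infinite have the same first-order theory $T_Q$, and that $T_Q$ is decidable if
the theory of $Q$ is.

\begin{theorem}
\label{thm:general}
For every frame $Q$ there is an infinite cardinal $\kappa$ with the following
property. If $|\Loc|\geq\kappa$, then a unit-positive formula is valid in
$Q^{\Loc}$ iff it is valid in all models of $T_Q$. If $Q$ has a decidable
first-order theory, these formulae are recursively enumerable.
\end{theorem}
\begin{proof}
The frame $Q^{\Loc}$ is a model of $T_Q$, which gives one direction. Suppose
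that a unit-positive formula $A$ fails in a model $M$ of $T_Q$. Some ultrapower
$(Q^\omega)^I/\mathcal V$ is isomorphic to an ultrapower of $M$. By \L{}o\'s's
theorem, it carries a valuation under which $A$ fails.

The quotient map from $Q^{\omega\times I}=(Q^\omega)^I$ onto this ultrapower is
a cover. For (C2) and (C3), use the given witnesses on the set in $\mathcal V$
where they work. On the other coordinates, use $(z,\epsilon\simp z)$ for (C2)
and $(x,\epsilon\simp x)$ for (C3). The same argument shows that restriction to
a subset of the locations is a cover. By Lemma~\ref{lem:pull}, $A$ is not valid
in $Q^{\Loc}$ whenever $|\Loc|\geq|\omega\times I|$. Let $\kappa$ exceed these
cardinals for all of the countably many $A$.

Finally, $A$ is valid in all models of $T_Q$ iff the universal closure of its
first-order translation follows from $T_Q$.\qed
\end{proof}

The theorem applies to fractional permissions, since that frame is
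interpretable in $(\mathbb Q,+,<,1)$ together with a set of values that has no
further structure.

\section{Conclusion and Future Work}
\label{sec:conc}

Adding structural rules to a labelled calculus for BBI can reach the concrete
heap model. Six rules suffice for all unit-positive formulae, and so for all of
intuitionistic separation logic. They suffice for every infinite set of
locations and of values. Once the unit may occur negatively, no calculus is
complete, and the set of valid formulae depends on the ambient set theory.

Our results concern the model that contains infinite heaps. They say nothing
about completeness for finite heaps. It would be useful to treat an
intermediate model in which allocation always succeeds, such as countable heaps
over an uncountable set of locations.

The counter-models of Section~\ref{sec:map} depend on the axiom of choice. We
do not know what the logic becomes when only Borel valuations are admitted. We
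also do not know whether Theorem~\ref{thm:general} holds for fractional
permissions with countably many locations. Lemma~\ref{lem:back} uses the fact
that a new heap can differ almost everywhere from all earlier ones and be
otherwise unconstrained, which fails when the contents of a location are
ordered.

\begin{thebibliography}{99}

\bibitem{BHG23}
Frank~S. de~Boer, Hans-Dieter~A. Hiep, and Stijn de~Gouw.
\newblock The logic of separation logic: Models and proofs.
\newblock In {\em TABLEAUX}, 2023.

\bibitem{BDL12}
R\'emi Brochenin, St\'ephane Demri, and \'Etienne Lozes.
\newblock On the almighty wand.
\newblock {\em Information and Computation}, 211:106--137, 2012.

\bibitem{BK14}
James Brotherston and Max Kanovich.
\newblock Undecidability of propositional separation logic and its neighbours.
\newblock {\em Journal of the ACM}, 61(2), 2014.

\bibitem{BV14}
James Brotherston and Jules Villard.
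\newblock Parametric completeness for separation theories.
\newblock In {\em POPL}, 2014.

\bibitem{CK90}
C.~C. Chang and H.~Jerome Keisler.
\newblock {\em Model Theory}.
\newblock North-Holland, third edition, 1990.

\bibitem{DLM21}
St\'ephane Demri, \'Etienne Lozes, and Alessio Mansutti.
\newblock A complete axiomatisation for quantifier-free separation logic.
\newblock {\em LMCS}, 17(3), 2021.

\bibitem{DP18}
Simon Docherty and David Pym.
\newblock Modular tableaux calculi for separation theories.
\newblock In {\em FoSSaCS}, 2018.

\bibitem{DHA09}
Robert Dockins, Aquinas Hobor, and Andrew~W. Appel.
\newblock A fresh look at separation algebras and share accounting.
\newblock In {\em APLAS}, 2009.

\bibitem{FV59}
Solomon Feferman and Robert~L. Vaught.
\newblock The first order properties of products of algebraic systems.
\newblock {\em Fundamenta Mathematicae}, 47:57--103, 1959.

\bibitem{GL06}
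Didier Galmiche and Dominique Larchey-Wendling.
\newblock Expressivity properties of {B}oolean {BI} through relational models.
\newblock In {\em FSTTCS}, 2006.

\bibitem{HCGT18}
Zh\'e H\'ou, Ranald Clouston, Rajeev Gor\'e, and Alwen Tiu.
\newblock Modular labelled sequent calculi for abstract separation logics.
\newblock {\em ACM TOCL}, 19(2), 2018.

\bibitem{HTG13}
Zh\'e H\'ou, Alwen Tiu, and Rajeev Gor\'e.
\newblock A labelled sequent calculus for {BBI}: Proof theory and proof search.
\newblock In {\em TABLEAUX}, 2013.
\newblock Journal version in {\em Journal of Logic and Computation},
  28(4):809--872, 2018.

\bibitem{IO01}
Samin Ishtiaq and Peter~W. O'Hearn.
\newblock {BI} as an assertion language for mutable data structures.
\newblock In {\em POPL}, 2001.

\bibitem{Kunen72}
Kenneth Kunen.
\newblock Ultrafilters and independent sets.
\newblock {\em Transactions of the AMS}, 172:299--306, 1972.

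\bibitem{LG10}
Dominique Larchey-Wendling and Didier Galmiche.
\newblock The undecidability of {B}oolean {BI} through phase semantics.
\newblock In {\em LICS}, 2010.

\bibitem{LG14}
Dominique Larchey-Wendling and Didier Galmiche.
\newblock Looking at separation algebras with {B}oolean {BI}-eyes.
\newblock In {\em IFIP TCS}, 2014.

\bibitem{MBCM26}
Adithya Murali, Hrishikesh Balakrishnan, Aaron Councilman, and P.~Madhusudan.
\newblock {FO}-complete program verification for heap logics.
\newblock arXiv:2601.06719, 2026.

\bibitem{Negri05}
Sara Negri.
\newblock Proof analysis in modal logic.
\newblock {\em Journal of Philosophical Logic}, 34:507--544, 2005.

\bibitem{OP99}
Peter~W. O'Hearn and David~J. Pym.
\newblock The logic of bunched implications.
\newblock {\em Bulletin of Symbolic Logic}, 5(2):215--244, 1999.

\bibitem{Reynolds02}
John~C. Reynolds.
\newblock Separation logic: A logic for shared mutable data structures.
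\newblock In {\em LICS}, 2002.

\bibitem{Shelah71}
Saharon Shelah.
\newblock Every two elementarily equivalent models have isomorphic ultrapowers.
\newblock {\em Israel Journal of Mathematics}, 10:224--233, 1971.

\bibitem{Skv79}
Dmitrij~P. Skvortsov.
\newblock Logic of infinite problems and {K}ripke models on atomic semilattices
  of sets.
\newblock {\em Soviet Mathematics Doklady}, 20:360--363, 1979.

\end{thebibliography}

\appendix

\section{Appendix}

\subsection{Soundness of $\lsh$}
\label{app:sound}

\begin{proof}[of Theorem~\ref{thm:sound}]
The conclusions of $id$, $\bot L$ and $\top^*R$ are not falsifiable. Suppose
that an assignment falsifies the conclusion of another rule. For ${\limp}L$,
${\limp}R$, ${*}R$ and ${\mimp}L$, the same assignment falsifies a premise. For
${*}L$, ${\mimp}R$ and the structural rules of the first kind, assign to the
fresh labels the witnesses given by the forcing clause or the frame condition.
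For $\top^*L$ and the structural rules of the second kind, the two labels
concerned denote the same world, so the substitution changes no truth value.

Heaps clearly satisfy $U$, $Eq$, $E$, $A$, $P$ and $D$. For $CS$, take the
intersections of $x$ and $y$ with $u$ and $v$. A full heap exists because
$\Val$ is not empty. For $\mathit{Upd}$, let $u$ and $v$ be the restrictions of
$t$ to the domain of $x$ and to its complement. In $\mathit{Swap}$, the heaps
$x$ and $x'$ have the same domain, and the domain of $y'$ is its
complement.\qed
\end{proof}

\subsection{Completeness for heap frames}
\label{app:sat}

\begin{proof}[of Lemma~\ref{lem:abstract}]
Starting from the given sequent $S_0$, we construct underivable sequents
$S_0,S_1,\dots$. At each step we apply a rule backwards and pass to an
underivable premise. Contexts are sets, so we may always keep the principal
formula in the context. Thus $S_n\theta_n$ is contained in $S_{n+1}$, where
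$\theta_n$ is the substitution of the rule, or the identity. Fresh labels are
chosen never to have been used before.

A \emph{task} of $S_n$ is a rule with premises, together with the labels, atoms
and formulae of $S_n$ that determine an instance of it. The label $\epsilon$ is
always available. Each sequent has finitely many tasks. We put them in a queue,
apply $\theta_n$ to the queue at step $n$, and perform the tasks in order. A
task that asks to identify a label with itself is skipped. Every task is
eventually dealt with.

Call two labels equivalent if the substitutions eventually make them equal. The
worlds are the equivalence classes of $\epsilon$ and of the labels that occur.
An atom holds of some classes if it occurs, for some representatives, in some
$S_n$. A variable $p$ holds at the class of $w$ if $w:p$ occurs in some
antecedent.

Any finitely many facts about this structure occur together in one $S_n$, with
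a single representative for each class involved. So each instance of the
left-hand side of a condition gives a task, and performing it secures the
right-hand side. Hence the structure is a countable heap frame.

We show by induction on $A$ that $w:A$ is true if it occurs in an antecedent,
and false if it occurs in a succedent. A variable cannot occur on both sides
with equivalent labels, for then some $S_n$ would be an instance of $id$.
Likewise, $w:\bot$ occurs in no antecedent, and $w:\top^*$ occurs in no
succedent with $w$ equivalent to $\epsilon$. If $w:\top^*$ occurs in an
antecedent, then $\top^*L$ makes $w$ equivalent to $\epsilon$. The rules
${\limp}L$ and ${\limp}R$ deal with implications. The rules ${*}L$ and
${\mimp}R$ supply the witnesses that the forcing clauses require. The rules
${*}R$ and ${\mimp}L$ are eventually applied to every relevant atom, which
gives the two universal cases. So $S_0$ is falsified.\qed
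\end{proof}

\subsection{Footprints}
\label{app:foot}

\begin{proof}[of Lemma~\ref{lem:foot}]
By the first five conditions, $(M,\cdot,\epsilon)$ is a partial commutative
monoid. We begin with two facts.
\begin{enumerate}
\item[(i)] If $u\cdot v$ is defined and $p$ is a part of both $u$ and $v$, then
  $p=\epsilon$. Indeed $p\cdot p$ is defined, so $D$ applies. In particular,
  $\epsilon$ has no other part.
\item[(ii)] If $x\cdot y=x'\cdot y'$, and both $x\cdot y'$ and $x'\cdot y$ are
  defined, then $x=x'$. Indeed $CS$ gives $x=p\cdot q$, $y=r\cdot s$,
  $x'=p\cdot r$ and $y'=q\cdot s$, and (i) gives $q=r=\epsilon$.
\end{enumerate}

\emph{The Boolean algebra.} Consider a decomposition $\tau=a_1\cdots a_n$ with
all $a_i\neq\epsilon$. For $I\subseteq\{1,\dots,n\}$, let $a_I$ be the product
of the $a_i$ with $i\in I$. By (i), $a_I\cdot a_J$ is defined iff
$I\cap J=\emptyset$, and it then equals $a_{I\cup J}$. So $a_I$ determines $I$,
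and the $a_I$ form a copy of a finite power set. By $CS$ and induction, any two
decompositions have a common refinement, and passing to a refinement is an
embedding of Boolean algebras. Every part of $\tau$ is some $a_I$. Hence the
parts of $\tau$ form a Boolean algebra $B(M)$, in which $b\cdot c$ is defined
iff $b\wedge c=0$, and then equals $b\vee c$. Its order is therefore the part
relation.

\emph{Equivalent worlds.} Call $y$ a \emph{complement} of $x$ if $x\cdot y$ is
full. By $\mathit{Full}$ and $\mathit{Upd}$, every world has a complement, and
so is a part of a full world. Write $x\approx x'$ if $x$ and $x'$ have a common
complement. By $\mathit{Swap}$ they then have the same complements, so
$\approx$ is an equivalence relation.

Suppose that $x\approx x'$ and that $x\cdot w$ is defined. Let $v$ be a
complement of $x\cdot w$. Then $w\cdot v$ is a complement of $x$, and so of
$x'$. This shows:
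\begin{enumerate}
\item[(iii)] If $x\approx x'$ and $x\cdot w$ is defined, then $x'\cdot w$ is
  defined and $x\cdot w\approx x'\cdot w$.
\end{enumerate}
By (ii) and (iii), equivalent parts of one world are equal. By $\mathit{Upd}$,
a full world has a part equivalent to any given world. So it has exactly one
such part.

\emph{The three properties.} Let $d(x)$ be the part of $\tau$ equivalent to
$x$, and let $s|b$ be the part of $s$ equivalent to $b$. This gives item 2. The
first sentence of item 1 follows by two applications of (iii). A world is full
iff $\epsilon$ is a complement of it, that is, iff it is equivalent to $\tau$.
Note also that $d(x)=0$ implies $x=\epsilon$, since $x$ and $\epsilon$ are then
equivalent parts of $x$.

For item 3, write $s=(s|b)\cdot r=(s|c)\cdot r'$. By $CS$ we have
$s|c=p\cdot q$, where $p$ is a part of $s|b$ and $q$ is a part of $r$. Then
$d(p)\leq b\wedge c=0$, so $p=\epsilon$ and $s|c$ is a part of $r$. Hence
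$(s|b)\cdot(s|c)$ is a part of $s$, and its footprint is $b\vee c$.

The part relation, $\approx$, $d$ and $|$ were given by first-order
definitions, and the Boolean operations are definable from the order.\qed
\end{proof}

\subsection{Undecidability without the unit}
\label{app:undec}

\begin{proof}[of Proposition~\ref{prop:undec}]
Let $\psi$ be an ordinary first-order sentence in a relational language. Regard
its individuals as singletons, and translate it as in Lemma~\ref{lem:trans},
with each quantifier $\exists_i$ for a variable of $\psi$ guarded by
$[\one]_i$. Obtain $\Phi'$ from $\Phi$ by replacing (a) with
\begin{gather*}
e*\top,\qquad \Box((e*e)\limp e),\qquad \Box((\neg e*\top)\limp\neg e),\\
\Box((p*e)\limp p),\qquad \Box((\neg p*e)\limp\neg p)
\qquad\text{for every other variable } p \text{ in use},\\
\neg e,\qquad \Box(\neg e\limp(\one*\top)),\qquad
\inn_{1}*\cdots*\inn_{n}.
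\end{gather*}
The formula $\Phi'\land\psi^\circ$ is unit-free. If $\psi$ has a model, it has
a countable one. The formula is then satisfiable as in Lemma~\ref{lem:trans},
with $e$ true only of the empty heap.

Conversely, suppose that the formula holds at a heap $z$. It does not contain
$\mimp$, so we may evaluate it in the Boolean algebra of subheaps of $z$, with
disjoint union as composition. The first line above says that $e$ is an ideal
of this algebra. The second says that the valuation is invariant modulo this
ideal. The quotient map is a cover, so by Lemma~\ref{lem:pull} the formula
holds at the top of the quotient algebra. There $e$ holds only at $0$, and
$\one$ holds exactly at the atoms.

By the third line, the quotient is non-trivial and atomic, and its top splits
into elements $Z_1,\dots,Z_n$ such that the atoms below $Z_i$ are those that
satisfy $c_i$. Each element splits uniquely along the $Z_i$ and is determined
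by the atoms below it. So the abbreviations of Lemma~\ref{lem:trans} keep their
meaning, with atoms in place of cells. The atoms below $Z_1$ therefore carry a
model of $\psi$.

Thus $\neg(\Phi'\land\psi^\circ)$ is valid in $\Heap$ iff $\psi$ is
unsatisfiable, and the latter problem is $\Sigma^0_1$-complete.\qed
\end{proof}

\end{document}
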